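\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathcal{G}}

\begin{document}
\title[Spinorial representation in metric Lie groups]{A short proof of the spinorial representation of submanifolds in metric Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bayard, Roth and Zavala Jim\'enez which represents the submanifolds of a metric Lie group, in every dimension and codimension, by solutions of a Killing-type spinor equation. The hypotheses of that theorem provide a trivialization of the sum of the tangent and normal bundles. We show that the immersion is the Darboux integral of this trivialization, and that the spinor fields are, up to a constant rotation, its lifts to the spin group. In particular the two equivalent statements of the theorem are always true, and the equations of Gauss, Codazzi and Ricci follow from its hypotheses.
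\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a short proof of the main result of Bayard, Roth and Zavala Jim\'enez \cite[Theorem 1]{BRZ}. Let $G$ be a Lie group with a left invariant metric and Lie algebra $\g$. The data are a simply connected Riemannian manifold $M$, a bundle $E\to M$, a symmetric bilinear map $B:TM\times TM\to E$, and a trivialization $f:TM\oplus E\to M\times\g$ subject to a first order condition. The theorem says that $M$ has an isometric immersion in $G$, with normal bundle $E$ and second fundamental form $B$, exactly when a Killing-type equation has a solution $\varphi$. It also recovers the immersion by integrating a 1-form built from $\varphi$. The full statement is in Section \ref{sec main}.

The proof in \cite{BRZ} passes from the spinor to the immersion and back. In one direction, the structure equation, the metric, the second fundamental form and the normal connection are computed in turn from $\varphi$. In the other, the spin structures of $TM$ and $E$ are matched with that of $G$, and the spinorial Gauss formula is quoted. We obtain both objects directly from $f$, by two independent observations.
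\begin{itemize}
\item The condition on $f$ is the Gauss--Weingarten formula in a left invariant frame. Its antisymmetrization is the Maurer--Cartan equation, so $f$ integrates to the immersion. This step involves no spinors.
\item A unit spinor is a lift of an orthonormal frame of $TM\oplus E$. The Killing-type equation says that this frame differs from $f$ by a constant. So a solution is obtained by lifting $f$ through a double covering.
\end{itemize}
The spinorial Gauss formula, the spinor bundle of $G$ and the matching of spin structures are no longer needed, and all the spinor calculus is reduced to differentiating $g^{-1}zg$ once. Beyond the definitions, we use only the lifting property of coverings and Cartan's theorem on Darboux integrals, which is also used in \cite{BRZ}.

The argument proves more than the equivalence: both statements always hold. As an application, the equations of Gauss, Codazzi and Ricci can be removed from the hypotheses of the Fundamental Theorem for submanifolds of $G$, in the form given in \cite[Section 4]{BRZ} after Piccione and Tausk \cite{PT}.

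Let us mention the related work. The representation of surfaces by generalized Killing spinors is due to Friedrich \cite{Fr} in $\R^3$, and to Morel \cite{Mo} and Roth \cite{Ro} in other homogeneous 3-manifolds. Bayard, Lawn and Roth \cite{BLR} treated space forms of any dimension, and variants of the theorem of \cite{BRZ} appear in \cite{Ba,Za}. We do not know of an earlier simplification of its proof, but both observations above have antecedents. The first is an instance of Cartan's method of moving frames. For surfaces in 3-dimensional unimodular groups, Castro, Manzano and Santiago \cite{CMS} showed that the first order equations for the invariant frame suffice, with a single integration. As for the second, Moroianu and Semmelmann \cite{MS} translated generalized Killing spinors into orthonormal frames in dimension 3 (see also Ueno \cite{Ue}), and Zou \cite{Zo} related spin fields to moving frames in flat space. Finally, the normalization of $\varphi$ by a constant comes from \cite[Proposition 3.1]{BRZ}, as do the models for our two computations. We carry out one of them without a spinor, and the other for an arbitrary unit spinor, which makes it reversible.

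Section \ref{sec prelim} contains the definitions and two lemmas, and Section \ref{sec main} the theorem and its proof. Section \ref{sec fundamental} deals with the Fundamental Theorem. Section \ref{sec special} treats $\R^n$, and gives two examples showing that the conventions in the statement are necessary. A short appendix recalls how bivectors act on vectors.

\section{Preliminaries}\label{sec prelim}

\subsection{Notations}
Let $\omega_G\in\Omega^1(G,\g)$ be the left Maurer--Cartan form and $\nabla^G$ the Levi-Civita connection of $G$. For left invariant fields $x,y\in\g$ we write $\Gamma(x)(y)=\nabla^G_xy$. The operator $\Gamma(x)$ is skew-symmetric, and
\begin{equation}\label{torsion}
\Gamma(x)(y)-\Gamma(y)(x)=[x,y].
\end{equation}
If $W$ is a vector field along a map $F:M\to G$, the Leibniz rule in a left invariant frame gives
\begin{equation}\label{nabla G}
\omega_G(\nabla^G_XW)=\partial_X\,\omega_G(W)+\Gamma(F^*\omega_G(X))(\omega_G(W)),\qquad X\in TM.
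\end{equation}
Simply connected manifolds are understood to be connected. We recall Cartan's theorem \cite[Chapter 3]{Sh}: \emph{if $M$ is simply connected and $\theta\in\Omega^1(M,\g)$, there is a map $F:M\to G$ with $F^*\omega_G=\theta$ if and only if
\begin{equation}\label{MC}
d\theta(X,Y)+[\theta(X),\theta(Y)]=0
\end{equation}
for all $X,Y$, and $F$ is then unique up to a left translation.} We write $F=\int\theta$, and call $F$ a Darboux integral of $\theta$.

Clifford algebras are defined by $x\cdot y+y\cdot x=-2\langle x,y\rangle$, and $\tau$ is the anti-automorphism which fixes the vectors. The group $Spin(\g)\subset Cl(\g)$ has Lie algebra $\Lambda^2\g$, its elements satisfy $\tau(a)=a^{-1}$, and $Ad(a)(z)=aza^{-1}$ defines a double covering $Ad:Spin(\g)\to SO(\g)$ \cite[Chapter I]{LM}. A bivector $b$ is identified with the skew-symmetric operator
\begin{equation}\label{bivector}
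z\mapsto b(z):=\tfrac12(b\cdot z-z\cdot b);
\end{equation}
this identification is bijective (Lemma \ref{lem app}).

\subsection{The geometry of a submanifold of $G$}
Let $M$ be a Riemannian manifold of dimension $p$, and $E\to M$ a real vector bundle of rank $q$ with a metric and a metric connection, where $p+q=n=\dim G$. We denote by $\nabla$ the direct sum connection on
$$V:=TM\oplus E,$$
and by $Z=Z^T+Z^N$ the decomposition of $Z\in V$. Let $B:TM\times TM\to E$ be symmetric and bilinear, and let $B^*(X,\cdot):E\to TM$ be the adjoint of $B(X,\cdot)$. For $X\in TM$ we set
$$\beta(X)(Z):=B(X,Z^T)-B^*(X,Z^N).$$
By Lemma \ref{lem app}, if $e_1,\ldots,e_p$ is an orthonormal basis of $TM$, this operator is the bivector
\begin{equation}\label{beta}
\beta(X)=\sum_{j=1}^pe_j\cdot B(X,e_j).
\end{equation}

An isometric immersion $F:M\to G$ \emph{has normal bundle $E$ and second fundamental form $B$} if $dF$ extends to a bundle isometry $\Phi:V\to F^*TG$ which carries $B$ to the second fundamental form of $F$, and the connection of $E$ to the normal connection. We then call $f_F:=\omega_G\circ\Phi$ the \emph{induced trivialization} of $V$.

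\begin{lem}\label{lem GW}
Let $F:M\to G$ be a smooth map and $f:V\to M\times\g$ a bundle isometry with $f|_{TM}=F^*\omega_G$. Then $F$ is an isometric immersion with normal bundle $E$, second fundamental form $B$ and induced trivialization $f$ if and only if
\begin{equation}\label{GW}
\partial_Xf(Z)+\Gamma(f(X))(f(Z))=f\big(\nabla_XZ+\beta(X)(Z)\big)
\end{equation}
for all $X\in TM$ and all sections $Z$ of $V$.
\end{lem}
\begin{proof}
Define $\Phi$ by $\omega_G\circ\Phi=f$. It is a bundle isometry extending $dF$, so $F$ is an isometric immersion and $\Phi(E)$ is its normal bundle. By \eqref{nabla G}, equation \eqref{GW} reads $\nabla^G_X\Phi(Z)=\Phi(\nabla_XZ+\beta(X)(Z))$. For $Z$ in $TM$ and for $Z$ in $E$, these are the formulas of Gauss and of Weingarten, which define the second fundamental form and the normal connection.
\end{proof}

\subsection{The twisted spinor bundle}
Suppose that $TM$ and $E$ are oriented, with spin structures $\tilde Q_M$ and $\tilde Q_E$, and put $\tilde Q=\tilde Q_M\times_M\tilde Q_E$. The choice of an orthonormal basis of $\g$ orients $\g$, identifies it with $\R^p\oplus\R^q$, and gives a homomorphism $Spin(p)\times Spin(q)\to Spin(\g)$. With $\rho$ the resulting action by left multiplication, we set, as in \cite{BRZ},
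$$\Sigma=\tilde Q\times_\rho Cl(\g),\qquad U\Sigma=\tilde Q\times_\rho Spin(\g).$$
We also have $V=\tilde Q\times_{Ad}\g$. Brackets $[\,\cdot\,]$ will denote components in a local section of $\tilde Q$. The Clifford action, the right action of $a\in Spin(\g)$ and the $Cl(\g)$-valued pairing are defined by
$$[Z\cdot\varphi]=[Z][\varphi],\qquad[\varphi\cdot a]=[\varphi]a,\qquad\langle\langle\varphi,\psi\rangle\rangle=\tau([\psi])[\varphi].$$
If $\alpha$ is the local connection form of $\tilde Q$, with values in $\Lambda^2\g$, the covariant derivatives on $\Sigma$ and $V$ are
\begin{equation}\label{connections}
[\nabla_X\varphi]=\partial_X[\varphi]+\alpha(X)[\varphi],\qquad
[\nabla_XZ]=\partial_X[Z]+\alpha(X)[Z]-[Z]\alpha(X).
\end{equation}

For $\varphi\in U\Sigma$ and $Z\in V$ over the same point $m$, we put
\begin{equation}\label{def xi}
\xi_\varphi(Z):=\langle\langle Z\cdot\varphi,\varphi\rangle\rangle=[\varphi]^{-1}[Z][\varphi].
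\end{equation}
Thus $\xi_\varphi$ is an orientation preserving isometry $V_m\to\g$, and $\xi_{\varphi\cdot a}=Ad(a^{-1})\circ\xi_\varphi$. In components, $\varphi\mapsto\xi_\varphi$ is the map $g\mapsto Ad(g^{-1})$. It is therefore a double covering from $U\Sigma$ onto the bundle of all such isometries, and the lifting property of coverings gives:
\begin{quote}
(L) \emph{If $M$ is simply connected, every orientation preserving bundle isometry $V\to M\times\g$ equals $\xi_\varphi$ for some section $\varphi$ of $U\Sigma$.}
\end{quote}

\begin{lem}\label{lem derivative}
For every section $\varphi$ of $U\Sigma$ there is a unique 1-form $\eta$ with values in $\Lambda^2V$ such that $\nabla_X\varphi=\frac12\eta(X)\cdot\varphi$. For every section $Z$ of $V$,
\begin{equation}\label{derivative}
\partial_X\,\xi_\varphi(Z)=\xi_\varphi\big(\nabla_XZ-\eta(X)(Z)\big).
\end{equation}
\end{lem}
\begin{proof}
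Write $g=[\varphi]$, $z=[Z]$ and $w=(\partial_Xg)g^{-1}\in\Lambda^2\g$. By \eqref{connections}, the equation for $\eta$ has the unique solution $\frac12[\eta(X)]=w+\alpha(X)$, which is a bivector. Moreover
$$\partial_X(g^{-1}zg)=g^{-1}(\partial_Xz-wz+zw)g.$$
Substituting $w=\frac12[\eta(X)]-\alpha(X)$, and using \eqref{connections} and \eqref{bivector}, we see that the expression in parentheses is $[\nabla_XZ-\eta(X)(Z)]$.
\end{proof}

\section{Main result}\label{sec main}

Let $M$, $E$, $B$ and $U\Sigma$ be as in Section \ref{sec prelim}. The hypotheses of \cite{BRZ} are the following.
\begin{itemize}
\item[(H1)] A bundle isometry $f:V\to M\times\g$ is given. It transports $\Gamma$ to $V$, by $f(\Gamma(X)(Z))=\Gamma(f(X))(f(Z))$. A section $Z$ of $V$ is called \emph{left invariant} if $f(Z):M\to\g$ is constant.
\item[(H2)] Every left invariant section $Z$ satisfies, for all $X\in TM$,
$$\nabla_XZ=\Gamma(X)(Z)-B(X,Z^T)+B^*(X,Z^N).$$
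\end{itemize}
Hypothesis (H2) is equation \eqref{GW} for left invariant $Z$. These sections span every fibre, and the difference of the two sides of \eqref{GW} is $C^\infty(M)$-linear in $Z$. Hence \emph{(H2) is equivalent to \eqref{GW}}.

\begin{thm}\label{thm main}
Suppose that (H1) and (H2) hold and that $M$ is simply connected. Then the following statements are equivalent, and in fact both are true.
\begin{enumerate}
\item The bundle $U\Sigma$ has a section $\varphi$ such that, for all $X\in TM$,
\begin{equation}\label{killing}
\nabla_X\varphi=-\frac12\sum_{j=1}^pe_j\cdot B(X,e_j)\cdot\varphi+\frac12\Gamma(X)\cdot\varphi.
\end{equation}
\item $M$ has an isometric immersion in $G$ with normal bundle $E$ and second fundamental form $B$.
\end{enumerate}
Moreover, let the basis of $\g$ be chosen so that $f$ preserves orientations. Then every solution $\varphi$ of \eqref{killing} can be replaced by a solution $\varphi\cdot a$, with $a\in Spin(\g)$, in such a way that
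\begin{equation}\label{weierstrass}
F=\int\xi,\qquad\xi(X)=\langle\langle X\cdot\varphi,\varphi\rangle\rangle,\quad X\in TM,
\end{equation}
defines an immersion as in (2). Conversely, every immersion $F$ as in (2) is given by \eqref{weierstrass}, for a solution of \eqref{killing} with $f=f_F$.
\end{thm}

\begin{rem}\label{rem conventions}
We have made explicit two conventions which are tacit in \cite{BRZ}. The orientation of $\g$ is used there to assert that $\xi_\varphi\circ f^{-1}$ lies in $SO(\g)$. It is no restriction, since $M$ is connected. The choice $f=f_F$ is made there in the proof of the converse. Neither convention is needed for (1) and (2), and Section \ref{sec special} shows that neither can be dropped from the remaining assertions.
\end{rem}

The theorem follows from the next two propositions, one for the immersion and one for the spinor field. Both are stated under its hypotheses.

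\begin{prop}\label{prop immersion}
The form $f|_{TM}$ has a Darboux integral $F$. It is an isometric immersion with normal bundle $E$ and second fundamental form $B$, and $f_F=f$.
\end{prop}
\begin{proof}
Put $\theta=f|_{TM}$. For vector fields $X,Y$ on $M$, equation \eqref{GW} reads
$$\partial_X\theta(Y)+\Gamma(\theta(X))(\theta(Y))=\theta(\nabla_XY)+f(B(X,Y)).$$
Exchange $X$ and $Y$ and subtract. Since $B$ is symmetric and $\nabla_XY-\nabla_YX=[X,Y]$, we get, by \eqref{torsion},
$$\partial_X\theta(Y)-\partial_Y\theta(X)+[\theta(X),\theta(Y)]=\theta([X,Y]).$$
This is \eqref{MC}. Hence $F=\int\theta$ exists, and Lemma \ref{lem GW} applies.
\end{proof}

\begin{prop}\label{prop spinor}
A section $\varphi$ of $U\Sigma$ solves \eqref{killing} if and only if $\xi_\varphi=T\circ f$ for a constant $T\in O(\g)$.
\end{prop}
\begin{proof}
Let $\eta$ be as in Lemma \ref{lem derivative}. By \eqref{beta}, equation \eqref{killing} means that $\eta(X)=\Gamma(X)-\beta(X)$ for all $X$. For left invariant $Z$, \eqref{derivative} and (H2) give
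$$\partial_X\,\xi_\varphi(Z)=\xi_\varphi\big((\Gamma(X)-\beta(X)-\eta(X))(Z)\big).$$
These sections span every fibre. So \eqref{killing} holds if and only if $\xi_\varphi(Z)$ is constant for each of them, that is, if and only if $\xi_\varphi\circ f^{-1}$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Statement (2) holds by Proposition \ref{prop immersion}. Choose $T\in O(\g)$ so that $T\circ f$ preserves orientations. By (L) we have $T\circ f=\xi_\varphi$ for some section $\varphi$ of $U\Sigma$, and (1) holds by Proposition \ref{prop spinor}.

Suppose now that $f$ preserves orientations, and let $\varphi$ be any solution. Then $\xi_\varphi=T\circ f$ with $T\in SO(\g)$. Choosing $a$ with $Ad(a)=T$, we get $\xi_{\varphi\cdot a}=f$. So $\varphi\cdot a$ is a solution, and \eqref{weierstrass} is the immersion of Proposition \ref{prop immersion}.

Conversely, let $F$ be as in (2). By Lemma \ref{lem GW}, $f=f_F$ satisfies (H1) and (H2). With $\g$ oriented accordingly, (L) gives a section $\varphi$ with $\xi_\varphi=f_F$. It solves \eqref{killing} by Proposition \ref{prop spinor}, and $\xi_\varphi|_{TM}=F^*\omega_G$, which is \eqref{weierstrass}.
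\end{proof}

\section{An application: the Fundamental Theorem without curvature hypotheses}\label{sec fundamental}

Proposition \ref{prop immersion} uses no orientation and no spin structure, and none is assumed in this section. Let $R^G$ be the curvature tensor of $G$, viewed on $\g$, and let $\bar R$ be the curvature of the connection $\nabla+\beta$ on $V$. The equations of Gauss, Codazzi and Ricci are the components, with respect to $V=TM\oplus E$, of
\begin{equation}\label{GCR}
\bar R(X,Y)Z=f^{-1}\big(R^G(f(X),f(Y))f(Z)\big),\qquad X,Y\in TM,\ Z\in V.
\end{equation}
They are assumed, in addition to (H1) and (H2), in \cite[Corollary 1]{BRZ}. The following extends to all metric Lie groups and all dimensions the redundancy observed in \cite{CMS}.

\begin{cor}
Hypotheses (H1) and (H2) imply \eqref{GCR}. If $M$ is simply connected, they give an isometric immersion in $G$ with normal bundle $E$, second fundamental form $B$ and induced trivialization $f$, which is unique up to a left translation.
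\end{cor}
\begin{proof}
Existence is Proposition \ref{prop immersion}. Uniqueness follows from Cartan's theorem, since $F^*\omega_G=f|_{TM}$. For general $M$, apply this on a small ball. There $\Phi$ carries $\nabla+\beta$ to the pull-back of $\nabla^G$, so it carries $\bar R$ to the pull-back of $R^G$.
\end{proof}

\section{Special cases}\label{sec special}

\subsection{Submanifolds in $\R^n$}
Here $\Gamma=0$, so \eqref{killing} makes sense without $f$. Let $M$ be simply connected. If $\varphi$ is a solution, then $\eta=-\beta$, and \eqref{derivative} is precisely \eqref{GW} for $f=\xi_\varphi$. By Proposition \ref{prop immersion}, \eqref{weierstrass} is an immersion with normal bundle $E$ and second fundamental form $B$. Conversely, such an immersion provides $f=f_F$, and Theorem \ref{thm main} gives a solution. This is the Euclidean representation theorem of \cite{BLR}.

\subsection{Surfaces in $S^3$}
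This example shows that the orientation convention is needed. Take $\g=\R^3$ with $[x,y]=2x\times y$, let $M$ be a great sphere in $S^3$ with its induced trivialization $f$, and choose the basis of $\g$ so that $f$ reverses orientations. By Proposition \ref{prop spinor}, every solution has $\xi=T\circ f$ with $\det T=-1$, so that $[Tx,Ty]=-T[x,y]$. Since $f|_{TM}$ satisfies \eqref{MC},
$$d\xi(X,Y)+[\xi(X),\xi(Y)]=-2T[f(X),f(Y)],$$
which is nonzero for independent $X,Y$. Hence no solution has a Darboux integrable form $\xi$.

\subsection{Curves in $\HH^2$}
This example shows that $f$ cannot be fixed in advance in the converse. Let $\g$ have an orthonormal basis $u,v$ with $[v,u]=u$, so that $G=\HH^2$, $\Gamma(v)=0$ and $\Gamma(u)(u)=v$. Take $M=\R$, $E=\R\nu$ with $\nu$ a parallel unit section, and $B=0$. The trivialization $f(\partial_t)=v$, $f(\nu)=-u$ satisfies (H1) and (H2), and $\xi(\partial_t)$ is constant for every solution, by Proposition \ref{prop spinor}. The geodesic $F$ with initial velocity $u$ is an immersion as in (2). But $\omega_G(F')$ is not constant, because $\Gamma(u)(u)\neq0$. So $F$ is not given by \eqref{weierstrass} for this $f$.

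\appendix
\section{Bivectors as operators}

\begin{lem}\label{lem app}
Formula \eqref{bivector} defines an isomorphism from the bivectors of a Euclidean space onto its skew-symmetric operators. Under this isomorphism, \eqref{beta} holds.
\end{lem}
\begin{proof}
For orthogonal vectors $x,y$ and any vector $z$,
$$\tfrac12(xyz-zxy)=\tfrac12\,x(yz+zy)-\tfrac12(xz+zx)y=\langle x,z\rangle y-\langle y,z\rangle x.$$
So the products $e_i\cdot e_j$, $i<j$, of the vectors of an orthonormal basis are sent to the standard basis of the skew-symmetric operators. Taking $x=e_j$, $y=B(X,e_j)$, $z=Z$ and summing over $j\leq p$, we obtain $B(X,Z^T)-B^*(X,Z^N)$.
\end{proof}

\end{document}
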